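# Model checking flat counter systems by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri, Dhar and Sangnier determined the complexity of model checking flat counter systems against Büchi automata, alternating Büchi automata, first-order logic and the linear μ-calculus. We give a short elementary proof of their theorem. A run splits greedily into polynomially many powers of short words. One pigeonhole argument makes all the exponents small while preserving both the guards and the specification. The upper bounds need no integer programming, semilinear sets, unfolding of the system or games. The PSPACE lower bounds come directly from QBF and also cover extended temporal logic.

## 1. The theorem

A *counter system* has a finite set $Q$ of states labelled by sets of propositions, counters $x=(x_1,\dots,x_d)$ ranging over $\mathbb N$, and a finite set $\Delta$ of transitions. A transition has a source, a target, an update in $\mathbb Z^d$ and a guard. A guard is a Boolean combination of *atomic guards* $a\cdot x\bowtie b$, where ${\bowtie}\in\{<,\le,=,\ge,>\}$ and the coefficients are integers. Numbers are written in binary.

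A transition can be taken if its guard holds and adding its update leaves the counters nonnegative. Runs are infinite. The system is *flat* if each state lies on at most one simple cycle. A Kripke structure is a system without counters.

A *specification* $A$ has finitely many *atoms*, each a proposition or an atomic guard. It defines a set of infinite sequences of truth assignments to these atoms. A run satisfies $A$ if its sequence is in that set. We consider five languages:

- **BA** and **ABA**: nondeterministic and alternating Büchi automata, with transitions labelled by Boolean combinations of atoms.
- **ETL**: temporal logic with finite automata as connectives.
- **μTL**: the linear μ-calculus, with past operators.
- **FO**: first-order logic over positions, with $<$, $=$, successor, and a unary predicate for each atom.

The problem $\mathrm{MC}(\mathcal L)$ asks, given a flat counter system, a configuration $(q_0,x)$ and $A\in\mathcal L$, whether some run from $(q_0,x)$ satisfies $A$.

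**Theorem.**

1. *MC(BA) is NP-complete.*
2. *MC(FO), MC(ABA), MC(μTL) and MC(ETL) are PSPACE-complete. Hardness holds for a fixed flat Kripke structure with two states.*
3. *Given a flat counter system, a state $q_0$ and a specification $A$ in any of the five languages, one can compute an existential Presburger formula defining the set of $x$ such that some run from $(q_0,x)$ satisfies $A$.*

### Previous work and what is new

The theorem is due to Demri, Dhar and Sangnier [1, Theorems 9, 12, 14, 15 and Corollary 16], except for the ETL lower bound. They give only membership in PSPACE for ETL, and I have not seen the lower bound stated elsewhere. Later work extends their method to other systems and logics [6, 7]. I know of no earlier simplification of their proof.

The main contribution here is the proof. It keeps their plan of guessing a compressed run and checking it, but replaces the machinery as follows.

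| The proof in [1] uses | This proof uses |
|---|---|
| The unfolding and disjunction-elimination theorem of [2], and a subalphabet property for each language | A greedy factorisation of one run (Lemma 1) |
| Pottier's bounds on semilinear sets [3], and simultaneous pumping of an automaton along their periods | Pumping of each block separately (Lemma 4), and one pigeonhole argument (Lemma 5) |
| An Ehrenfeucht–Fraïssé game | A one-paragraph induction (Lemma 3) |
| Path-checking results of [4] | Direct evaluation (Lemma 7) |
| Hardness of unary alternating automata [5], vectorial fixpoints and Bekić's principle | A direct reduction from QBF |
| Two constructions for part 3, one using Parikh images | One formula for all five languages |

Several ingredients have classical origins. Describing loop counts by linear constraints, as in Lemma 2, is done in [2]. Lemma 3 is the textbook aperiodicity of FO [13]. Lemma 4 uses a crude version of Chrobak's analysis of unary automata [12]. Lemma 5 is Dirichlet's approximation argument, used to preserve signs as in Frank and Tardos [11]. The lower bound combines temporal evaluation of a QBF along a list of all assignments [14] with divisibility tests [15]. All these steps are proved below.

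Besides textbook facts, we import only the standard translations into automata, in the same form as [1] does. They concern neither counters nor flatness, and are not needed for BA or FO.

**Fact** ([8] for ABA, [9] for ETL, [10] for μTL). *Every specification $A$ in these three languages has an equivalent nondeterministic Büchi automaton whose states are strings of length polynomial in $|A|$. Given $A$, its initial states, accepting states and transitions can be recognised in polynomial space.*

## 2. Runs are products of few powers

Fix a flat system, a state $q_0$ and a specification $A$. Let $F$ consist of the coordinate functions $x_j$ and the affine functions $a\cdot x-b$, one for each atomic guard of the system or of $A$.

A *letter* is a pair $(\delta,\sigma)\in\Delta\times\{-1,0,1\}^F$. The *trace* of a run records at each step the transition taken and the signs of the functions in $F$ just before it is taken. A letter determines the truth of every atom and every guard. Hence $w\models A$ makes sense for any infinite word $w$ of letters.

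Put $K=|Q|(2|F|+2)$. A *schema* is a tuple $\pi=(u_1,\dots,u_k,v)$ of nonempty words of length at most $|Q|$, with $1\le k\le K$. It has polynomial size. For $n\in\mathbb N^k$ put
$$\pi(n)=u_1^{n_1}\cdots u_k^{n_k}v^\omega .$$

**Lemma 1.** *Every trace equals $\pi(n)$ for some schema $\pi$ and some $n$ with positive entries.*

*Proof.* A transition on a closed path lies on a cycle without repeated states: follow it by a shortest path back. By flatness, each state therefore has at most one outgoing transition on a closed path. So between consecutive visits to a state $q$, the run goes exactly once around the cycle $C_q$ through $q$, and $|C_q|\le|Q|$.

Thus the counter vectors at successive visits to $q$ form an arithmetic progression, along which every $f\in F$ is monotone. Also, all visits except possibly the last leave by the same transition. This has two consequences.

- (a) Each sign changes at most twice along these visits, so at most $2|F|+2$ different letters are read at $q$. The trace therefore has at most $K$ different letters.
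- (b) If a letter read at $q$ ever occurs again, it occurs at the next visit to $q$, exactly $|C_q|$ steps later.

Now cut blocks off the front of the trace. Suppose the remaining word starts at state $q$. If $q$ is never visited again, cut off one letter. Otherwise let $u$ be the first $|C_q|$ letters. If the remaining word is $u^\omega$, put $v=u$ and stop. If not, cut off the longest prefix that is a power of $u$.

Every block contains the last occurrence of some letter. This is clear in the first case. In the second, if every letter in the last copy of $u$ occurred again, then by (b) another copy of $u$ would follow. By (a), the process stops after at most $K$ blocks. If there are none, write $v^\omega=v^1v^\omega$. ∎

A *sign condition* is a statement $\operatorname{sgn}h=s$ or $\operatorname{sgn}h\in\{0,s\}$, where $h$ is an affine function with integer coefficients and $s\in\{-1,0,1\}$.

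**Lemma 2.** *From $\pi$ one can compute in polynomial time a conjunction $R_\pi(x,n)$ of sign conditions that holds exactly when all $n_i$ are positive and $\pi(n)$ is the trace of a run from $(q_0,x)$.*

*Proof.* Require all $n_i>0$. Three things remain to be expressed.

First, the transitions must form a path from $q_0$. This means that those of $u_1\cdots u_kvv$ do, and that $n_i=1$ whenever $u_i$ is not a closed path.

Second, in each letter $(\delta,\sigma)$, the signs $\sigma$ must make the guard of $\delta$ true and every counter nonnegative. This does not depend on $x$ or $n$.

Third, the recorded signs must be the actual ones. Fix $f\in F$ and a position of $u_i$, and let $s$ be the sign recorded there for $f$. In copy number $t=0,\dots,n_i-1$ of $u_i$, the counter vector at that position is
$$x+\sum_{j<i}n_j\,e(u_j)+t\,e(u_i)+e(u'),$$
where $e$ denotes the sum of updates and $u'$ is the part of $u_i$ before the position. So the value of $f$ is $h(x,n)+ct$, with $h$ affine and $c$ constant. It has sign $s$ for all these $t$ if and only if it does for $t=0$ and $t=n_i-1$.

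For a position of $v$, the value has the same form, with $t$ ranging over $\mathbb N$. It always has sign $s$ if and only if $\operatorname{sgn}h(x,n)=s$ and $\operatorname{sgn}c\in\{0,s\}$. ∎

## 3. Changing the exponents

In FO we eliminate equality and successor by their definitions from $<$. We record the values of free variables by marking positions with the variables' names.

**Lemma 3.** *Let $\varphi$ be an FO formula of quantifier depth at most $r$. Let $w_1$ be a finite marked word, $w_2$ an infinite marked word, and $u$ a finite word without marks. Then $\varphi$ has the same truth value in $w_1u^mw_2$ for all $m\ge2^r-1$.*

*Proof.* Use induction on $\varphi$. Atomic formulas ignore unmarked positions, and Boolean connectives are immediate. Let $\varphi=\exists z\,\psi$, put $t=2^{r-1}-1$, and let $m,m'\ge2t+1$. Suppose $\varphi$ holds for $m$, and mark a witness $z$. If it lies in $w_1$ or $w_2$, apply the induction hypothesis to $\psi$. Otherwise the marked word is $w_1u^i\,\hat u\,u^jw_2$, where $\hat u$ is a marked copy of $u$ and $i+j=m-1\ge2t$. Assume $i\le j$, the other case being symmetric. Then $j\ge t$. The induction hypothesis lets us replace $i$ by $i'=\min(i,t)$, and then $j$ by $m'-1-i'\ge t$. So $\varphi$ holds for $m'$. ∎

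For $n,n'\in\mathbb N^k$, write $n\sim_{T,p}n'$ if for every $i$ either $n_i=n_i'$, or $n_i,n_i'\ge T$ and $n_i\equiv n_i'\pmod p$.

**Lemma 4.** *From $A$ one can compute an integer $T\ge1$ with polynomially many bits such that the following holds. Whenever $\pi(n)\models A$, there is $p$ with $1\le p\le T^k$ such that $\pi(n')\models A$ for all $n'\sim_{T,p}n$.*

*Proof.* For an FO sentence of quantifier depth $r$, take $T=2^r$ and $p=1$, and apply Lemma 3 to one exponent at a time.

In the other cases, $A$ is equivalent to a Büchi automaton with at most $s=2^{\mathrm{poly}(|A|)}$ states. Take $T=s+s^2$ and fix an accepting computation on $\pi(n)$. Consider a block with $n_i\ge T$, and let $\gamma_0,\dots,\gamma_{n_i}$ be the automaton's states at the boundaries of the copies of $u_i$.

Two of $\gamma_0,\dots,\gamma_s$ coincide. This gives a loop reading $u_i^{p_i}$, with $1\le p_i\le s$. As long as at least $T$ copies remain, the list $\gamma_s,\gamma_{s+1},\dots$ has more than $sp_i$ entries. Two of them are then equal and have indices congruent modulo $p_i$, and we delete the part between them.

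We end with fewer than $T$ copies. Their number is still congruent to $n_i$ modulo $p_i$, and the loop is intact. Repeating the loop now gives any exponent $n_i'\ge T$ with $n_i'\equiv n_i\pmod{p_i}$.

The states at the two ends of the block never change, so the blocks can be treated independently. Let $p$ be the product of the $p_i$, or $1$ if there are none. ∎

## 4. Making the exponents small

The *height* of an integer affine function is the sum of the absolute values of its coefficients, including the constant term. Write $\|\cdot\|$ for the maximum norm.

**Lemma 5.** *Let $H,p\ge1$ be integers and $n\in\mathbb Z^k$. There is $n'\in\mathbb Z^k$ with $\|n'\|\le2p(2H)^{k+1}$ such that $n'\equiv n\pmod p$ and every integer affine function of height at most $H$ has the same sign at $n'$ as at $n$.*

*Proof.* Suppose $N=\|n\|>2p(2H)^{k+1}$. It suffices to find a vector of smaller norm with the same residues and signs, since we can then repeat the step.

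Divide $[0,1)^k$ into $(2H)^k$ half-open cubes of side $1/(2H)$. Two of the points $jn/N$, for $j=0,\dots,(2H)^k$, have their fractional parts in the same cube. Subtracting them gives an integer $1\le t\le(2H)^k$ and a vector $g\in\mathbb Z^k$ such that, with $\lambda=t/N$,
$$\|g-\lambda n\|<\frac1{2H},\qquad 0<\lambda<\frac1{4pH}.$$
Put $n'=n-pg$, which has the same residues as $n$.

Let $h(y)=a\cdot y+b$ have height at most $H$. The integer $c=a\cdot g$ satisfies $|c-\lambda\,a\cdot n|<1/2$. If $c=0$, then $h(n')=h(n)$. If $c\ge1$, then $\lambda\,a\cdot n>c/2$, so $a\cdot n>2pHc$, and
$$a\cdot n\;>\;a\cdot n'\;=\;a\cdot n-pc\;>\;(2H-1)pc\;\ge\;H.$$
Since $|b|\le H$, both $h(n)$ and $h(n')$ are positive. If $c\le-1$, apply this to $-h$.

For $h(y)=y_i$, the same computation gives $|n_i'|<|n_i|$ whenever $g_i\ne0$. The other coordinates are unchanged. If $|n_i|=N$, then $\lambda n_i=\pm t$, so $g_i=\pm t\ne0$. Hence $\|n'\|<N$. ∎

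**Proposition 6.** *If some run from $(q_0,x)$ satisfies $A$, then some such run has trace $\pi(n')$, where $\pi$ is a schema and $n'$ has polynomially many bits.*

*Proof.* Write the trace of a satisfying run as $\pi(n)$ by Lemma 1, and take $T$ and $p$ from Lemma 4. Substitute the given $x$ into $R_\pi$. Let $H$ be the maximum of $T+1$ and the heights of the resulting functions of $n$. Take $n'$ from Lemma 5. Since $k$, $\log H$ and $\log p$ are polynomially bounded, $n'$ has polynomially many bits.

Signs are preserved, so $R_\pi(x,n')$ holds and $\pi(n')$ is the trace of a run from $(q_0,x)$. The functions $y_i-j$, for $0\le j\le T$, also keep their signs, and $n'\equiv n\pmod p$. Thus $n'\sim_{T,p}n$, and $\pi(n')\models A$. ∎

## 5. Upper bounds and global model checking

**Lemma 7.** *Given $A$, $\pi$, and $n$ in binary, one can decide $\pi(n)\models A$ in polynomial time for BA, and in polynomial space for the other four languages.*

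*Proof.* Write $\pi(n)=wv^\omega$ with $w=u_1^{n_1}\cdots u_k^{n_k}$. The length $|w|$, and the letter at any position given in binary, are computable in polynomial time.

*BA.* Compute the Boolean transition matrix of $w$ by repeated squaring. This gives the states reachable after $w$. Test whether one of them accepts $v^\omega$ by searching for a reachable accepting cycle in the product of the automaton with a cycle spelling $v$.

*ABA, ETL, μTL.* View $wv^\omega$ as a path followed by a cycle, with $|w|+|v|$ positions in all. Take its product with the automaton from the Fact. Vertices have polynomial length, and edges are recognisable in polynomial space. Guess, one vertex at a time, a path from an initial vertex to an accepting vertex and a nonempty path back to that accepting vertex. Savitch's theorem gives PSPACE.

*FO.* Let $r$ be the quantifier depth of $A$. Suppose a subformula $\exists z\,\psi$ holds with all its free variables in the prefix $wv^m$. Then it has a witness in the prefix $wv^{m+2^r}$. Indeed, a later witness gives a marked word $wv^mv^i\hat v v^\omega$ with $i\ge2^r$, and Lemma 3 lets us replace $i$ by $2^r-1$.

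So a quantifier nested inside $j-1$ others need only range over the first $|w|+j2^r|v|$ positions. These positions have polynomially many bits, and recursive evaluation uses polynomial space. ∎

**Upper bounds in parts 1 and 2.** Guess $\pi$ and $n$ of the size given by Proposition 6. Check $R_\pi(x,n)$ and $\pi(n)\models A$. By Lemmas 2 and 7, this decides the problem in NP for BA, and in NPSPACE = PSPACE for the other languages. ∎

**Proof of part 3.** Put $P=(T^K)!$. Every modulus $p$ supplied by Lemma 4 divides $P$. Hence the truth of $\pi(n)\models A$ depends only on $\pi$ and the $\sim_{T,P}$-class of $n$. Each class contains a vector $c$ with all entries below $T+P$. By Lemmas 1 and 2, the required formula is
$$\bigvee_{\pi}\ \ \bigvee_{\substack{c\in\{0,\dots,T+P-1\}^k\\ \pi(c)\models A}}\exists n\,\bigl(R_\pi(x,n)\wedge n\sim_{T,P}c\bigr).$$
Both disjunctions are finite, and Lemma 7 makes the second computable. The condition $n\sim_{T,P}c$ says $n_i=c_i$ when $c_i<T$, and $\exists y\in\mathbb N\ (n_i=c_i+Py)$ otherwise. So the formula is existential. ∎

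## 6. Lower bounds

### Büchi automata

Given a propositional formula $\theta(y_1,\dots,y_m)$, take states $q_0,\dots,q_m$ and $m$ counters, initially zero. Two transitions lead from $q_{i-1}$ to $q_i$, adding $0$ and $1$ respectively to $x_i$. Give $q_m$ a self-loop with update zero and guard $\theta(x_1\ge1,\dots,x_m\ge1)$.

This flat system has an infinite run exactly when $\theta$ is satisfiable. With an automaton accepting all words, this proves NP-hardness.

### The fixed structure, and FO

Take states $q_0,q_1$, a self-loop on each, and an edge $q_0\to q_1$. The proposition $a$ holds only at $q_0$. Writing $b$ for $\neg a$, the runs from $q_0$ spell $a^\omega$ and the words $a^Nb^\omega$ with $N\ge1$.

We reduce from the truth of a quantified Boolean formula
$$\Theta=Q_my_m\cdots Q_1y_1\ \theta(y_1,\dots,y_m),\qquad m\ge1.$$
The FO sentence
$$\bigl(\exists z\,\neg a(z)\bigr)\wedge Q_mz_m\cdots Q_1z_1\ \theta\bigl(a(z_1),\dots,a(z_m)\bigr)$$
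fails on $a^\omega$. It holds on $a^Nb^\omega$ exactly when $\Theta$ is true. So MC(FO) is PSPACE-hard.

### ABA, ETL and μTL

Let $[p,r]$ mean that $b$ occurs now or later, and the distance to its first such occurrence is $r$ modulo $p$. We first express $\Theta$ using these tests, Boolean connectives and the usual non-strict until operator $\mathsf U$.

Let $p_1,\dots,p_m$ be the first $m$ primes, so $p_m$ is polynomial in $m$. Define
$$\mathit{first}_i=\bigwedge_{j\le i}[p_j,p_j-1],\qquad \mathit{last}_i=\bigwedge_{j\le i}[p_j,0],\qquad V_i=(\neg\mathit{last}_{i-1})\ \mathsf U\ \mathit{last}_i ,$$
where empty conjunctions are true. Put $\varphi_0=\theta(V_1,\dots,V_m)$ and
$$\varphi_i=\begin{cases}(\neg\mathit{last}_i)\ \mathsf U\ (\mathit{first}_{i-1}\wedge\varphi_{i-1})&\text{if }Q_i=\exists,\\[2pt] \neg\bigl((\neg\mathit{last}_i)\ \mathsf U\ (\mathit{first}_{i-1}\wedge\neg\varphi_{i-1})\bigr)&\text{if }Q_i=\forall.\end{cases}$$
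Let $\varphi=\mathit{first}_m\wedge\varphi_m$. Since $\varphi_{i-1}$ occurs once in $\varphi_i$, the formula $\varphi$ has polynomial length, even without sharing subformulas.

**Claim.** *Some run satisfies $\varphi$ if and only if $\Theta$ is true.*

*Proof.* Put $M_i=p_1\cdots p_i$ and $M_0=1$. The conjunct $\mathit{first}_m$ selects exactly the runs $a^Nb^\omega$ with $M_m\mid N+1$. Such runs exist. Fix one, and number its first $N+1$ positions $N,N-1,\dots,0$ by their distance to the first $b$.

Split these positions into consecutive intervals of length $M_i$, called *$i$-intervals*. By the Chinese remainder theorem, $\mathit{first}_i$ and $\mathit{last}_i$ mark their first and last positions. Each $i$-interval with $i\ge1$ consists of $p_i\ge2$ many $(i-1)$-intervals.

The formula $V_i$ holds exactly when the current $(i-1)$-interval is the last one in its $i$-interval. So $V_i$ is constant on each $(i-1)$-interval and takes both truth values within each $i$-interval.

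We show by induction that, at the first position of an $i$-interval $I$, the formula $\varphi_i$ has the truth value of $Q_iy_i\cdots Q_1y_1\,\theta$, where each $y_j$ with $j>i$ is given the value of $V_j$ on $I$. For $i=0$ this is the definition. For $i\ge1$, the formula $\varphi_i$ says that $\varphi_{i-1}$ holds at the start of some (if $Q_i=\exists$) or every (if $Q_i=\forall$) $(i-1)$-interval in $I$. These intervals agree on $V_j$ for $j>i$ and realise both values of $V_i$, which gives the induction step. The case $i=m$ proves the claim. ∎

It remains to express $\varphi$ in each language in polynomial time.

*μTL.* Write $D\chi$ for $a\wedge\mathsf X\chi$. Using a fresh variable $Z$ each time, replace $[p,r]$ by $D^r\,\mu Z.(b\vee D^pZ)$, and $\chi\,\mathsf U\,\chi'$ by $\mu Z.(\chi'\vee(\chi\wedge\mathsf XZ))$.

*ETL.* An automaton connective applied to $(\chi_1,\chi_2)$ holds if the automaton accepts a finite word $i_0\cdots i_\ell$ over $\{1,2\}$ such that $\chi_{i_j}$ holds $j$ steps from now, for every $j$. Until is the connective for $1^*2$. The test $[p,r]$ is the connective for $1^r(1^p)^*2$, applied to $(a,b)$.

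*ABA.* Use the standard translation of temporal formulas [16], extended to the tests. The states are the subformulas of $\varphi$, all tests $[p_j,r]$, and their negations. The initial state is $\varphi$. The transition function $\tau$ commutes with $\wedge$ and $\vee$, dualises under negation, and satisfies
$$\tau(\chi\,\mathsf U\,\chi',c)=\tau(\chi',c)\vee\bigl(\tau(\chi,c)\wedge(\chi\,\mathsf U\,\chi')\bigr)\qquad(c\in\{a,b\}).$$
On $a$, the state $[p,r]$ moves to $[p,(r-1)\bmod p]$. On $b$, its transition is true if $r=0$ and false otherwise. The accepting states are the negated until formulas and the negated tests.

All three translations have polynomial size, so MC(μTL), MC(ETL) and MC(ABA) are PSPACE-hard. This completes the proof of the theorem. ∎

**Remark.** The paper [1] also states these complexities for an auxiliary problem: given arbitrary words $u_1,\dots,u_k,v$ and a Boolean combination of linear constraints on $n\in\mathbb N^k$, does some solution satisfy $\pi(n)\models A$? Our proof covers it too. For the upper bounds, skip Lemmas 1 and 2 and use the given constraint in place of $R_\pi$. For the lower bounds, put SAT into the constraint or use the words $a^Nb^\omega$.
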